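\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\Hy}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\BM}{\overline H}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}

\title{Cohomology of $\M_{4,1}$ away from the primes $2$ and $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cohomology ring, with coefficients in $\Z[1/6]$, of the moduli stack of smooth pointed curves of genus $4$. This refines the rational computation of Wong and Zheng. We deduce the cohomology groups, away from $2$ and $3$, of the mapping class group of a genus $4$ surface with one boundary component.
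\end{abstract}

\maketitle

\section{Introduction}

Write $\M_{g,n}$ for the moduli stack of smooth complex $n$-pointed curves of genus $g$. Its cohomology is that of the corresponding mapping class group. The known computations in low genus include the following:
\begin{itemize}
\item $g=2$: torsion is computed for the closed surface in \cite{BC}, and for one boundary component in \cite{ABE}, \cite{God};
\item $g=3$: the rational cohomology is known for $n\le3$ by \cite{Loo}, \cite{BT}, \cite{Tom07}, \cite{BW};
\item $g=4$: the rational cohomology is due to Tommasi \cite{Tom} for $n=0$ and to Wong and Zheng \cite{WZ} for $n=1$, and both results are confirmed by computer in \cite{BW};
\item $g=5$: the rational cohomology is known for $n=0$ by \cite{BW}.
\end{itemize}
We strengthen the main theorem of \cite{WZ} by finding the torsion at every prime $\ell\ge5$, together with all cup products. Unless stated otherwise, coefficients are in
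$$\La=\Z[1/6].$$
Let $\lambda$ be the first Chern class of the Hodge bundle, $\psi$ that of the cotangent line at the marked point, and $\eta\in H^4(\M_{4,1})$ the class of the hyperelliptic substack $\Hy_{4,1}$. Put
$$\tau=4\psi^2-8\lambda\psi+7\lambda^2,\qquad \tau'=4\eta-51\lambda^2.$$

\begin{thm}\label{main}
We have $H^i(\M_{4,1};\La)\cong\La^{b_i}\oplus(\Z/5)^{t_i}$, where
$$\begin{array}{c|ccccccccccccc}
i&0&1&2&3&4&5&6&7&8&9&10&11&\ge12\\\hline
b_i&1&0&2&0&2&2&1&1&0&1&0&0&0\\
t_i&0&0&0&0&2&0&3&1&4&3&4&3&4
\end{array}$$
As a graded-commutative $\La$-algebra, $H^\bullet(\M_{4,1};\La)$ is generated by $\lambda,\psi,\eta$, two classes $\theta,\gamma$ of degree $5$ and two classes $\alpha,\omega$ of degree $9$. A complete set of relations is
\begin{gather*}
5\tau=5\tau'=0,\qquad \lambda\eta=0,\qquad \lambda^3=2\lambda\psi(\psi-2\lambda),\qquad \eta^2=\psi^2\eta,\\
\lambda\theta=\eta\theta=0,\qquad \lambda\gamma=2\psi\gamma,\qquad 5\psi\gamma=\eta\gamma=0,\\
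5\alpha=\lambda\alpha=0,\qquad \lambda\omega=\psi\omega=\eta\omega=0,
\end{gather*}
together with the vanishing of every product of two odd generators.
\end{thm}

The $b_i$ are the Betti numbers found in \cite{WZ}.

\begin{cor}\label{cor}
\textup{(i)} Let $\Gamma$ be the mapping class group of a genus $4$ surface with one boundary component. The non-zero groups $H^i(\Gamma;\La)$ are
$$\begin{array}{c|ccccc}
i&0,2,6,7,8,10&4&5&9&13\\\hline
H^i&\La&\Z/5\oplus\Z/35&\La^3&\La\oplus\Z/5&\Z/5
\end{array}$$
\textup{(ii)} Let $\pi:\M_{4,1}\to\M_4$ be the universal curve. Then $H^i(\M_4;R^1\pi_*\Z[1/30])$ is free of rank one for $i=4,8$, and zero otherwise.
\end{cor}

Part (ii) also decides between the two possibilities left open in the introduction of \cite{WZ}.

As in \cite{Tom} and \cite{WZ}, we use the stratification
$$\M_{4,1}=C_{0,1}\sqcup C_{1,1}\sqcup\Hy_{4,1},$$
where the canonical curve lies on a non-singular quadric for $C_{0,1}$ and on a quadric cone for $C_{1,1}$. In large degrees the cohomology is governed by automorphisms of order $5$, by the localization principle of Quillen \cite{Qui} and Brown \cite[Chapter X]{Bro}.

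\begin{prop}\label{five}
The locus of pointed curves with an automorphism of order $5$ has four components $\mathcal F_j$, with coarse spaces $F_j$. If $\mathcal Y$ is a locally closed union of strata, multiplication by $\psi$ on $H^\bullet(\mathcal Y)$ is bijective in large degrees, and
$$\widehat H(\mathcal Y):=H^\bullet(\mathcal Y)[\psi^{-1}]\cong\bigoplus_{\mathcal F_j\subset\mathcal Y}H^\bullet(F_j;\F_5)[\psi^{\pm1}].$$
The top Chern class $\lambda_4$ of the Hodge bundle is a unit in this ring. The components, and the images of $\lambda$ and $\eta$, are as follows.
$$\begin{array}{c|cccc}
j&0&1&2&3\\\hline
\text{stratum}&C_{0,1}&C_{1,1}&C_{1,1}&\Hy_{4,1}\\
F_j&\C\setminus\{0,1\}&\C&\C^*&\C^*\\
\lambda&0&-\psi&2\psi&0\\
\eta&0&0&0&\psi^2
\end{array}$$
\end{prop}

To reach all degrees we use the method of Vassiliev \cite{Vas} and Gorinov \cite{Gor}. The Leray--Hirsch theorem, by which \cite{WZ} determine many differentials, fails over $\La$. We therefore work equivariantly and compute the differentials. Configurations of at least five singular points are treated on both kinds of quadric at once, in Section 3. The remaining contributions are found in Sections 4, 5 and 6. The outcome is the following.

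\begin{thm}\label{ss}
There is a spectral sequence of graded $\La[\lambda,\psi]$-modules converging to $H^\bullet(\M_{4,1})$, with the five columns listed below. Differentials raise the degree by one and go to earlier columns. Subscripts indicate degrees.
$$\begin{array}{c|c|c}
&\text{even part}&\text{odd part}\\\hline
\mathrm I&\eta\cdot\La[\psi]/(5\psi^2)&\beta_{13}\cdot\F_5[\psi]\\
\mathrm{II}&[C_{1,1}]\cdot L^{\mathrm{ev}}&\gamma_5\cdot\La[\psi]/(5\psi)\\
\mathrm{III}&\La[\lambda,\psi]/(17\lambda,\lambda^3,5\tau)&\theta_5\cdot\La[\lambda,\psi]/(\lambda,5\psi^2)\\
\mathrm{IV}&0&\alpha_9\cdot\F_5[\psi]\\
\mathrm V&0&\omega_9\cdot\La
\end{array}$$
Column \textup I is $H^{\bullet-4}(\Hy_{4,1})$, and the other columns converge to the cohomology of the complement. The module $L^{\mathrm{ev}}$ is a quotient of $\La[\lambda,\psi]$, with $L^0=\La$, $L^2=\La\psi\oplus(\Z/5)\lambda$ and $L^{2i}=(\Z/5)^2$ for $i\ge2$. In every column, $\psi$ acts injectively on the $5$-torsion.
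\end{thm}

\begin{prop}\label{restr}
A torsion class in $H^9(\M_{4,1})$ which represents the generator of column \textup{IV} has non-zero restriction to $\Hy_{4,1}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
We use the following facts on $H^\bullet(\M_4;\Q)$. By \cite{Tom}, it has dimension one in degrees $0,2,4,5$ and vanishes otherwise, and the hyperelliptic class is non-zero. By \cite{Mum} and \cite{Fab},
$$\kappa_1=12\lambda,\qquad 2\lambda_2=\lambda^2,\qquad 32\kappa_2=3\kappa_1^2,\qquad 10[\Hy_4]=15\kappa_2-7\lambda\kappa_1+18\lambda_2.$$
Hence $\kappa_2=\frac{27}2\lambda^2$, and $\tau'=0$ rationally. Next, the quadric containing a canonical curve spans the kernel of $\operatorname{Sym}^2\pi_*\omega_\pi\to\pi_*\omega_\pi^2$. This line bundle has class $5\lambda-13\lambda$. Taking the discriminant of the quadric gives $[C_{1,1}]=34\lambda$ over $\La$.

\emph{Degeneration.} The even classes in Theorem \ref{ss} are represented by polynomials in $\lambda,\psi,\eta$, so they are permanent cycles. A non-zero differential therefore lands in an even degree $\ge6$. In each large degree the columns have total order $5^4$, as does the cohomology by Proposition \ref{five}. So differentials vanish in large degrees. Multiplying by a power of $\psi$, we see that no $5$-torsion class is hit in any degree.

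Two possible targets remain, both in degree $6$. No multiple of $\eta\psi$ is hit, since $\pi_*(\eta\psi)=6[\Hy_4]$ is rationally non-zero. The $17$-torsion in column III is not hit, since the later columns start in degree $9$. Thus all differentials vanish.

\emph{Detection.} Rationally, $H^4$ now has basis $\lambda\psi,\lambda^2$. Write $\psi^2$ in this basis and apply $\pi_*$ and $\pi_*(\psi\,\cdot)$. This gives $\tau=0$ rationally.

Localize at a prime $\ell\ge7$. The odd cohomology is free. The even cohomology maps onto the lattice $N\subset H^\bullet(\M_{4,1};\Q)$ with basis $\lambda^i\psi^j$, $i\le2$, $j\le1$. Columns I and II form a free submodule with basis $34\lambda,34\lambda\psi,\eta,\eta\psi$, which maps isomorphically onto $17\lambda N$. Column III maps isomorphically onto $N/17\lambda N$. So there is no $\ell$-torsion.

Since $\psi$ is injective on the $5$-torsion of each column, it is injective on the torsion of $H^\bullet(\M_{4,1})$. Therefore
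\begin{equation}\label{detect}
H^\bullet(\M_{4,1})\longrightarrow H^\bullet(\M_{4,1};\Q)\times\widehat H(\M_{4,1})\quad\text{is injective.}
\end{equation}
We say that a class vanishes on $\mathcal F_j$ if its $j$-th component in $\widehat H$ is zero.

\emph{Odd generators.} Every odd class vanishes on $\mathcal F_1$. Classes of degree $5$ vanish on $\mathcal F_3$ and are killed by $\eta$, because $H^5(\Hy_{4,1})=0$. The class $\gamma$ restricts to zero on $C_{0,1}$, so it is non-zero exactly on $\mathcal F_2$. Subtracting multiples of $\gamma$ and $\psi^2\gamma$, we choose $\theta$ and $\alpha$ to vanish on $\mathcal F_2$. The class $\alpha$ is torsion, as columns I--IV are finite in degree $9$. By Proposition \ref{restr} we may take $\beta=\eta\alpha$.

The torsion of $H^9$ has order $5^3$. It injects into the degree $9$ part of $\widehat H(\M_{4,1}\setminus\Hy_{4,1})$, which has the same order. So we may choose $\omega$ to vanish on $\mathcal F_0$ and $\mathcal F_2$. Equivalently, a power of $\lambda_4$ kills $\omega$ outside $\Hy_{4,1}$. This property is preserved by the $H^\bullet(\M_4)$-linear operator
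$$e(z)=z-\tfrac16\psi\,\pi^*\pi_*z-\tfrac16\pi^*\pi_*(\psi z)+\tfrac1{36}\pi^*(\kappa_1\pi_*z).$$
The operator $e$ changes $\omega$ only by torsion. It is zero on $H^\bullet(\Hy_{4,1})$, which is spanned by $1,\psi$ over $H^\bullet(\Hy_4)$ because the hyperelliptic involution acts by $-1$ on $R^1\pi_*\La$. Replacing $\omega$ by $e(\omega)$, we arrange that it vanishes on every $\mathcal F_j$.

\emph{Relations.} The classes $\lambda\theta,\lambda\gamma,\psi\gamma$ lie in columns I and II in degree $7$, so they are torsion. All the stated relations now hold rationally, and they hold in $\widehat H$ by Proposition \ref{five}. By \eqref{detect} they hold over $\La$. Hence the algebra $R$ with the stated presentation maps onto $H^\bullet(\M_{4,1})$.

The odd part of $R$ is generated over $\La[\psi]$ by $\eta\alpha,\gamma,\theta,\alpha,\omega$. These satisfy the relations of the five odd columns, since $20\psi^2\theta=5\tau\theta=0$. So the map is bijective in odd degrees. It is also bijective in degrees $0$ and $2$.

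In degree $2i+4$, the algebra $R$ is spanned by
$$\psi^i\tau,\qquad\psi^i\tau',\qquad\psi^i\lambda(\psi-2\lambda),\qquad\psi^i\lambda^2.$$
The first two elements are killed by $5$. So is the third if $i\ge1$, because $2\psi\lambda(\psi-2\lambda)=\lambda^3=\lambda\tau/9$. So is the fourth if $i\ge2$, because $2\psi^2\lambda^2=\lambda^3(\lambda+4\psi)$. The remaining elements are rationally independent, and all four are independent over $\F_5$ in $\widehat H$. This proves injectivity and gives the table of groups.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The classifying space of $\Gamma$ is a circle bundle over $\M_{4,1}$ with Euler class $\pm\psi$. The cokernel of $\psi$ is obtained by putting $\psi=0$ in the presentation. It is $\La$, $\La$, $\Z/5\oplus\Z/35$, $\La^2$, $\La\oplus\Z/5$, $\Z/5$ in degrees $0,2,4,5,9,13$. The kernel of $\psi$ is torsion-free by \eqref{detect}, and has rank one in each of the degrees $4,5,6,7,9$. The Gysin sequence gives (i).

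The class $\psi$ has degree $6$ on the fibres of $\pi$, so $R\pi_*\La$ is the sum of its shifted cohomology sheaves. Part (ii) follows from Theorem \ref{main} and the Betti numbers of $\M_4$.
\end{proof}

\begin{rem}
The proof uses none of the intermediate results of \cite{WZ}. Configurations of type 6 below are not in their list, but they supply a class that is needed in Lemma \ref{d8}. The primes $2$ and $3$ are not treated here, since the vanishing in Lemma \ref{conf} fails for them. Nor do we determine the cohomology of $\M_{4,2}$.
\end{rem}

\section{Preliminaries}

All stacks are quotients by linear algebraic groups, and their (co)homology is the equivariant one. Borel--Moore homology $\BM_\bullet$ is graded so that a stack of dimension $d$ has its fundamental class in degree $2d$.

\subsection{Homological lemmas}
Let $B(Y,k)$ be the space of $k$-element subsets of $Y$, and let $\pm$ be the sign local system over $\La$. We call a family of configurations \emph{null} if its compactly supported cohomology with coefficients in $\pm$ vanishes. Its twisted Borel--Moore homology then vanishes, also equivariantly. A family is null if it is stratified by null families, or admits a map with null fibres. Removing a closed or open null subfamily does not change the homology.

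\begin{lm}\label{conf}
For $k\le4$, the group $H_c^\bullet(B(Y,k);\pm)$ is the sign-isotypic part of $H^\bullet_c(Y^k)$. In particular $B(\C,k)$ is null for $k=2,3,4$, and $B(\PP^1,k)$ is null for $k=3,4$. The group $H^\bullet(B(\PP^1,5);\pm)$ is $\Z/5$, placed in degree $4$.
\end{lm}
\begin{proof}
For the first claim, $k!$ is invertible and each point of a diagonal is fixed by a transposition. It follows that we may replace $B(\PP^1,5)$ by $B(\C,5)$, whose twisted homology is classical \cite{Coh}. Indeed, its Fox--Neuwirth complex is the weight $5$ part of the bar complex of the divided power algebra. Over $\La$ and in weights $\le5$, that algebra is $\La[a,b]/(a^5-5b)$. So the only homology is $\Z/5$, on the cell of dimension $6$.
\end{proof}

\begin{lm}\label{quint}
Let $\mathcal N=[(B(\PP^1,5)\times\PP^1)/G]$, where $G$ is $\PGL_2$ or the normalizer of its maximal torus. Let $\psi$ be the Chern class of the line bundle with fibre $\omega_{\PP^1}(S)|_p$ at $(S,p)$. Then $H^\bullet(\mathcal N;\pm)=\rho\cdot\F_5[\psi]$, where $\rho$ is the pull-back of a generator of $H^4(\mathfrak S_5;\pm)=\Z/5$.
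\end{lm}
\begin{proof}
The space $\PGL_2/G$ is $\La$-acyclic, so we may take $G=\PGL_2$. The cohomology of $[\PP^1/G]$ is $\La[a]$, with $a$ the class of $\mathcal O(1)$. By Lemma \ref{conf}, $H^\bullet(\mathcal N;\pm)$ is free over $\F_5[a]$ on a class of degree $4$. The discriminant trivializes the eighth power of the line spanned by the equation of $S$, so $\psi=3a$. Finally $\rho\ne0$, because it restricts non-trivially to the point where $S$ is the set of fifth roots of unity and $p=0$.
\end{proof}

\subsection{Gorinov--Vassiliev's method}
Consider pairs $(C,p)$ up to projective equivalence, where $C\subset\PP^3$ is a complete intersection of a quadric $Q$ and a cubic, and $p\in C$ is any point. The dualizing sheaf defines $\lambda$ and $\psi$ on this stack. Let $\mathcal U$ be the open part on which $Q$ is smooth along $C$. There, $Q$ is non-singular, or is a cone whose vertex is not on $C$.

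We shall need a few curves outside $\mathcal U$. For $u\in\C^3$ define
$$C_u:\quad x_1x_2x_3=0,\qquad x_0^2=x_1^2+x_2^2+x_3^2+2u_1x_2x_3+2u_2x_1x_3+2u_3x_1x_2.$$
This is a nodal union of three conics, and the $i$-th conic is singular exactly when $u_i=\pm1$. The six points where two of the conics meet form a \emph{standard sextuple}. Any three plane sections of a quadric which meet transversally in six points can be put in this form, by completing the square.

The quadric has determinant proportional to $1+2u_1u_2u_3-\sum u_i^2$. So $C_u$ lies outside $\mathcal U$ in just two cases. Either exactly one conic is singular and its node is the vertex of a cone, or $C_u\cong C_{(1,1,1)}$. The latter curve consists of two triangles in two planes, and we call it the \emph{prism}. In both cases the standard sextuple is unique: it consists of the singular points of $C_u$ at which $Q$ is smooth.

Let $\X$ be the space of triples $(C,p,\mu)$ with the following properties:
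\begin{itemize}
\item $C$ is reduced;
\item $\mu$ is a non-negative measure on the singular set $\Sigma$ of $C$, with support $S$, possibly empty;
\item either $(C,p)\in\mathcal U$, or $S$ contains a standard sextuple.
\end{itemize}
The last condition is open. The fibre of $\X$ over a smooth curve is a point. Every other fibre has a factor $[0,\infty)$, so has no compactly supported cohomology. Hence
$$\BM_{20-i}(\X)\cong H^i(\M_{4,1}\setminus\Hy_{4,1}).$$

Let $Z_k$ be the stack of triples $(C,p,S)$ occurring in $\X$ with $|S|=k$. The closed subspaces $\X_{\le k}=\{|S|\le k\}$ give Vassiliev's spectral sequence
$$E^1_{k,j}=\BM_j(Z_k;\pm)\Longrightarrow\BM_{j+k}(\X).$$
Its differential $d^1$ is the alternating sum of the push-forwards which forget a point of $S$. A class in $E^1_{k,j}$ has cohomological \emph{degree} $20-j-k$.

Columns II and III of Theorem \ref{ss} are the homology of the parts of $\X_{\le4}$ on cones and on non-singular quadrics. Column IV comes from $k=5$, and column V from $k\ge6$.

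\begin{lm}\label{nonred}
Columns \textup{II} and \textup{III} are unchanged if we allow non-reduced curves in $\mathcal U$, and the zero equation on a non-singular quadric, still with $|S|\le4$.
\end{lm}
\begin{proof}
A multiple component is a line or a conic. So $\Sigma$ is a line with at most three further points, a plane section with at most one further point, or all of $Q$. In each case $H^\bullet(\Sigma)$ is free and even.

Filter the measures on $\Sigma$ by $k=|S|\le4$. By Lemma \ref{conf} we get the complex $\bigwedge^kH^\bullet(\Sigma)$, with differential $1\wedge\cdot$. Its cohomology is $\bigwedge^4\widetilde H^\bullet(\Sigma)$. This vanishes unless $C$ consists of a double line, a second line of the same ruling, and three lines of the other ruling. For such curves it is the sign system on the three lines. The family of these curves through $p$ is null, because the three lines vary in $B(\PP^1,3)$, or in $B(\C,2)$ if one must contain $p$.
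\end{proof}

\subsection{Automorphisms of order five}
\begin{proof}[Proof of Proposition \ref{five}]
The group $\operatorname{Aut}(C,p)$ acts faithfully on the cotangent line at $p$. By Riemann--Hurwitz its order is divisible neither by $25$ nor by a prime $\ge7$. Hence the higher direct images of $\La$ on the coarse space are the constant sheaves $\F_5\psi^i$, $i\ge1$, on the $F_j$. The Leray spectral sequence gives the assertions about $\psi$ and $\widehat H$.

A quotient of order $5$ is rational, with four branch points. Normalize the exponent at the image of $p$ to be $1$. The other exponents are $\{2,3,4\}$, $\{3,3,3\}$, $\{1,1,2\}$ or $\{1,4,4\}$. The coarse spaces are therefore the quotients of $\M_{0,4}$ by $1$, $\mathfrak S_3$, $\mathfrak S_2$, $\mathfrak S_2$. Even classes in $\widehat H$ are determined at one point of each $F_j$, so we can compute Chern classes from weights.

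The curves in $\mathcal F_1$ and $\mathcal F_2$ are $z^3+az+b=x^5$, with $p=\infty$ and $x(p)=0$ respectively. They lie on cones. If $x$ has weight $1$, the differentials have weights $1,2,3,1$, and the cotangent line has weight $3$ and $1$ respectively.

The hyperelliptic curves with an automorphism of order $5$ are $y^2=x^{10}+ax^5+1$, and they give $\mathcal F_3$. Take $x(p)=0$. The cotangent line has weight $1$ and the differentials have weights $1,2,3,4$. The conormal space of $\Hy_{4,1}$ is spanned by $dx^2/y$ and $x\,dx^2/y$, of weights $2,3$.

On $\mathcal F_0$ the Chevalley--Weil formula gives differentials $w_1,\dots,w_4$ of weights $1,\dots,4$. The space of invariant quadratic differentials has dimension one. So the quadric is $aw_1w_4+bw_2w_3$, and being irreducible it is non-singular. The table follows. No differential has weight zero, so $\lambda_4$ is a unit.
\end{proof}

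\section{Configurations of at least five points}

On $\PP^1\times\PP^1$ we use affine coordinates $(x,y)$. The letters $\ell$, $m$, $c$, $D$ denote a vertical line $x=\mathrm{const}$, a horizontal line, a plane section, and a curve of bidegree $(1,2)$. The last two may be reducible. Two singular points of $C$ on a line force it to be a component, and four force it to be multiple. For a smooth conic the corresponding numbers are four and five. Our vanishing arguments move points along rational components, as in \cite{Tom}.

\begin{lm}
Up to exchanging the rulings, the pairs $(C,S)$ in $\X$ with $k\ge5$ are the following. Only types 2 and 7 occur on singular quadrics.
\begin{center}\normalfont
\begin{tabular}{c|p{0.72\textwidth}|c}
Type&Configuration $S$&$k$\\\hline
1&Three points on $\ell$, and two more not on one horizontal line.&$5$\\
2&Four points on $c$, no three collinear, together with a point outside $c$, or the singular point of $c$, or both.&$5,6$\\
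3&Three points on each of two vertical lines.&$6$\\
4&The intersection points of the summands of $C=\ell+c+D$.&$6$\\
5&Five points, no four coplanar.&$5$\\
6&The intersection points of the summands of $C=\ell+\ell'+m+D$.&$7$\\
7&A set containing a standard sextuple.&$6$--$9$
\end{tabular}
\end{center}
\end{lm}
\begin{proof}
We may assume that $C$ is in $\mathcal U$. Call the closures of the connected components of $C\setminus S$ the \emph{parts}, and let $n$ be their number. Normalizing at $S$ gives
$$k\le\sum_{s\in S}\delta_s\le n+3.$$
On a cone the parts have even degree. If $n=2$, we have a conic meeting the other part transversally, which is type 2. If $n=3$, we have three conics with at most one tangency, which is type 2 or 7.

Let $Q$ be non-singular. Suppose that $k\le6$ and that $S$ has three points on $\ell$. Put $S'=S\setminus\ell$. If two points of $S'$ lie on a horizontal line $m$, then $m\subset C$ and $\ell\cap m\in S$. This is type 2. Otherwise we have type 1 or 3, or else $S'$ consists of three non-collinear points with distinct $y$-coordinates. In the last case B\'ezout's theorem shows that the plane section through $S'$ lies in $C-\ell$. This is type 4.

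If $k=5$ and no three points are collinear, we have type 2 or 5. If $k=6$ and $n=3$, the parts meet transversally. Then either one is a line containing three points of $S$, or we have type 7.

Finally let $n\ge4$. The parts are $(\ell,m,c,c')$, $(\ell,\ell',m,D)$, $(\ell,\ell',m,m',c)$, or six lines. They have arithmetic genus $0$, so $S$ is the set of their intersection points. If $k\ge7$ these are all transversal, and we have type 6 or 7. If $k=6$ there is a single tangency or triple point. Some line avoids it and contains three points of $S$, a case already treated.
\end{proof}

\subsection{Configurations of types 1, 2 and 3}\label{easy}
These three families are null.

For type 1, fix $\ell$, $p$ and the two further points $s,s'$. Consider forms of bidegree $(2,3)$ singular at $s,s'$, and restrict them to $\ell$. The kernel consists of the curves $\ell+m_s+m_{s'}+c$ with $s,s'\in c$, where $m_s$ is the horizontal line through $s$. It has dimension $2$, so every binary cubic is a restriction.

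If $p\notin\ell$, we also impose vanishing at $p$. This does not change the image unless $p$ is a base point of the kernel. If $p$ is $s$ or $s'$, or lies on a vertical line through both, it imposes no condition. If $p\in m_s\setminus\{s\}$, it is equivalent to vanishing at $\ell\cap m_s$, and similarly for $s'$. So the family is an affine bundle over $B(\PP^1,3)$ or $B(\C,2)$. Its non-reduced members, which must be removed, are the curves $\ell+2\ell'+m+m'+m''$ with $s,s'\in\ell'$. They form a null family, as in Lemma \ref{nonred}.

For type 2, fix $Q$, $c$, $p$ and the outside point $s$ if there is one. Let $T$ be the set of four points. Then $C=c+C'$, where the quadric section $C'$ cuts out $T$ on $c$. For given $T$, these $C'$ form an affine space. Its directions are the multiples of the equation of $c$, and if $s$ is present the other factor must define the tangent plane at $s$. On a cone, $C$ misses the vertex exactly when $T$ misses the line through $s$.

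The point $p$ imposes no condition if $p\in c\cup\{s\}$. If $p$ is any other point of a line of $Q$ through $s$, then $p\in C$ exactly when that line meets $T$. In all other cases $p$ imposes one independent condition. So we have an affine bundle over the sets $T$, which are at most required to contain, or to avoid, one given point. If $c$ is smooth, the base is $B(\PP^1,4)$, $B(\C,3)$, $B(\C,4)$ or empty. If $c$ is singular, it has a factor $B(\C,2)$.

For type 3, put the lines at $x=0,\infty$. The residual curve is $g_1(y)+xg_2(y)=0$, where $g_1,g_2$ are square-free binary cubics. Fix $p$ and $g_1$. Then $g_2$ is arbitrary, or has a prescribed value at one point. It thus varies in a bundle over $B(\PP^1,3)$, $B(\C,3)$ or $B(\C,2)$.

\subsection{Configurations of types 4 and 5}
Let $D'$ be a reduced curve of bidegree $(2,1)$. Since $\mathcal O(-1,1)$ has no cohomology, the curves $D$ meeting $D'$ transversally correspond bijectively to the reduced divisors of the right multidegree on its smooth locus. According as $D'$ has one, two or three components, these form
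\begin{equation}\label{three}
B(\PP^1,5),\qquad B(\C,2)\times B(\C,3),\qquad B(\C,2)\times\C^*\times B(\C,2).
\end{equation}
The last two families are null, and stay null if one point is marked. The five points span $\PP^3$, and no four are coplanar by the Cayley--Bacharach property.

We also use the following observation. Let $Y$ be a null family of configurations carrying a family $\mathcal D$ of reduced curves of bidegree $(1,2)$. The projection $\mathcal D\to Y\times\PP^1$ to the $y$-coordinate contracts the horizontal components and is an isomorphism elsewhere. If $Y'$ parametrizes members of $Y$ with a chosen horizontal line in $D$, then
\begin{equation}\label{blow}
\BM_j(\mathcal D;\pm)\cong\BM_{j-2}(Y';\pm).
\end{equation}

For type 4, take $D'=\ell+c$. By \eqref{three}, the unpointed family and the families with $p\in D'$ and with $p\in D\cap D'$ are null. By \eqref{blow} it remains to consider curves $\ell+m+c+c'$ with labelled summands. Put $\ell,m$ at infinity and normalize $c,c'$ to $xy=a$ and $(x-1)(y-1)=a'$. The $x$-coordinates of $c\cap c'$ are the roots of $x^2-(1+a-a')x+a$. This identifies the family with $B(\C,2)$. So type 4 contributes nothing.

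For type 5, take four of the points as coordinate points. The curves singular there are cut out by the pull-backs of planes under the standard Cremona involution. This is a local isomorphism at the fifth point, so exactly one curve is singular along $S$. It is $D+D'$, where $D,D'$ are curves of bidegrees $(1,2),(2,1)$ through $S$.

The family with $p\in S$ is null, by \eqref{three} and because $B(\C,4)$ is null. Exchanging the rulings, we may therefore label the summands so that $p\in D'$. Reducible $D'$ contribute nothing. The irreducible $D'$ form the orbit of $y=x^2$, whose stabilizer is the normalizer of a torus in $\PGL_2$. We obtain the smooth five-dimensional stack $\mathcal N$ of Lemma \ref{quint}. A class in $H^i(\mathcal N;\pm)$ has degree $i+5$. This gives column IV.

\subsection{Configurations of type 6}
Put the three lines at $x=0$, $x=\infty$ and $y=\infty$. After scaling $x$ we have
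$$D:\ g_1(y)+xg_2(y)=0,$$
with $g_1,g_2$ monic square-free quadratic polynomials. The family $B(\C,2)^2$ is null, even with one point marked. So \eqref{blow} again reduces us to curves with a chosen common root of $g_1,g_2$. Move it to $0$. The only modulus is the ratio $t\in\C^*$ of the other two roots.

Exchanging the vertical lines sends $t$ to $t^{-1}$ and acts on $S$ by three transpositions. Only $\BM_1(\C^*)$ survives. Thus type 6 contributes one copy of $\La$, in $E^1_{7,3}$.

\subsection{Configurations of type 7}
Each of these stacks is a quotient by a group of order dividing $144$. We must find the part of the homology on which that group acts by the sign of its action on $S$. Let $r$ be the reflection $x_3\mapsto-x_3$.

\emph{Six points.} The group consists of the signed permutations of $x_1,x_2,x_3$. Stratify according to which of the three planes contain $p$. We may assume that $p$ lies on $x_3=0$. The stratum is then a product with the plane of $(u_1,u_2)$, and $r$ acts on that factor only. So $r$ acts trivially on homology, but by a transposition on $S$. There is no contribution.

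\emph{Seven points.} Take $u_3=1$. The group is generated by $r$ and the two even involutions $x_1\leftrightarrow x_2$ and $(x_1,x_2)\mapsto(-x_1,-x_2)$. As before, points $p$ on $x_3=0$ contribute nothing. A point $p$ with $x_1=0$ and $x_2x_3\ne0$ determines $u_1$. This stratum is $\C^*\times\C^2$, and $r$ again acts trivially on its homology. There remain the two points $p=[1:0:0:\pm1]$, which are exchanged by $r$ and fixed by the other generators. They contribute $\BM_4(\C^2)=\La$ to $E^1_{7,4}$.

\emph{Eight points.} Take $u_2=u_3=1$. The curve is a cycle $K$ of four lines, together with a conic meeting each line once. The four points on the conic give a point of $\overline\M_{0,4}=\PP^1$, with coordinate $u_1$. The missing value $u_1=\infty$ is equivalent to $u_1=1$ under a rotation of $K$. So the unpointed stack is the quotient of $\PP^1$ by the dihedral group of $K$. Its reflections are odd on $S$ and its rotations are even.

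The universal curve is the union of $\PP^1\times K$ and a projective plane minus four points. The sign character occurs in $H_1(K)$, but not in the trivial module or the permutation module on the four lines. Thus
$$E^1_{8,\bullet}=H_{\bullet-1}(\PP^1)\otimes H_1(K),$$
which is $\La$ for $j=1$ and $j=3$.

\emph{Nine points.} There are two curves. For six lines on a non-singular quadric, the group $\mathfrak S_3$ permuting the vertical lines has no sign character in the homology of $C$. This curve contributes nothing. The prism has group $\mathfrak S_3\times\Z/2$, and the transpositions of both factors are odd on $S$. The only contribution is spanned by the difference $t_1-t_2\in H_1(C)$ of the two triangles. So $E^1_{9,1}=\La$.

\subsection{The differentials}
\begin{lm}
The map $d^1:E^1_{9,1}\to E^1_{8,1}$ is an isomorphism.
\end{lm}
\begin{proof}
To stay in $\X$ we must forget one of the three nodes joining the triangles. By symmetry these contribute equally. On cycles in the dual graph, consider the sum of the coefficients of the four oriented edges of $K$. This functional transforms by the sign character. It takes the value $4$ on the generator of $H_1(K)$ and $\pm2$ on $t_1-t_2$. All these numbers are units in $\La$.
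\end{proof}

\begin{lm}\label{d8}
The map $d^1:E^1_{8,3}\to E^1_{7,3}$ is an isomorphism.
\end{lm}
\begin{proof}
Both groups are $\La$, so it suffices to show that the image of the generator is non-zero modulo every prime $\ge5$. In the family of type 6, label the two vertical lines. Restrict to the open part $W$ where $p$ is a smooth point of $C$ on $D$. Translate $p$ to $(x,0)$, so that $x\ne0$ and
$$g_1=y^2+b_1y-xz,\qquad g_2=y^2+b_2y+z.$$
Then $W$ is an open subset of $\{(b_1,b_2,z,x)\}$ modulo the scaling of $y$, and is smooth.

On the divisor $W_0=\{z=0\}$, the point $p$ lies on the line $y=0$, which is a component of $D$. Coordinates on $W_0$ are
$$t=b_2/b_1\in\C^*,\qquad v=-xt\in\C\setminus\{0,1\}.$$
The three nodes on this line are at $v=0,1,\infty$. The generator of $E^1_{8,3}$ is the product of $\PP^1$ and a loop around $K$. Its image in $W$ is thus, up to a unit, the product of the $t$-line and a path from $v=0$ to $v=\infty$. This is the Gysin image of $d\log v\in H^1(W_0)$. It vanishes only if $d\log v$ is the residue of a class in $H^2(W\setminus W_0;\pm)$.

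Now $W\setminus W_0=[B(\C^*,2)^2/\C^*]$. By Lemma \ref{conf} and duality, its twisted $H^2$ is generated by
$$d\log(a_1/a_1')\wedge d\log(a_2/a_2'),$$
where $a_i,a_i'$ are the roots of $g_i$. Near $W_0$ we have $a_1/a_1'\sim-xz/b_1^2$ and $a_2/a_2'\sim z/b_2^2$. So the residue is $\pm(d\log v+d\log t)$. Modulo no prime is $d\log v$ a multiple of this class.
\end{proof}

Among the terms with $k\ge6$, only $E^1_{7,4}=\La$ is left. It has degree $9$ and gives column V.

\section{Curves on a non-singular quadric}\label{smooth}

Fix $p\in Q=\PP^1\times\PP^1$, and let $V$ be the space of forms of bidegree $(3,3)$ vanishing at $p$. The group acting is generated by scalars, two Borel subgroups of $\mathrm{SL}_2$, and the involution $\nu$ exchanging the rulings. Its kernel is a $2$-group, which we may ignore. By Lemma \ref{nonred} we may use all of $V$.

\subsection{Columns $k\le4$}
Call $S$ \emph{special} if it is linearly dependent in $\PP^3$, or if $p\notin S$ lies on a line joining two of its points. Cubics singular at linearly independent points have only the joining lines as base locus. So a non-special $S$ imposes $3k$ independent conditions on $V$ if $p\notin S$, and $3k-1$ if $p\in S$.

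The special sets can be divided into null families, on each of which the number of conditions is constant and either always or never $p\in S$. There are three cases.
\begin{itemize}
\item At least three points lie on a line $\ell$. With four points the line is double, and their position is irrelevant. With three, the computation for type 1 in \S\ref{easy} applies, with at most one further point. Only one point of $\ell$ is distinguished, namely $p$ if $p\in\ell$, and otherwise at most $\ell\cap m_s$.
\item Four points lie on a plane section $c$, no three collinear. The forms singular along $S$ have dimension $5$, and $p$ imposes a condition exactly when $p\notin c$. At most the point $p$ of $c$ is distinguished.
\item $S$ is independent and has two points on $\ell\setminus\{p\}$, where $p\in\ell$. These two points vary freely in $B(\C,2)$, and $p$ imposes no condition.
\end{itemize}
So special sets may be discarded, both from $Z_k$ and from $B(Q,k)$.

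Let $\xi_1,\xi_2$ be the equivariant classes of $\mathcal O(1,0),\mathcal O(0,1)$. Let $a,b$ be their restrictions to $p$, and let $h$ be the class of the scalars. Then $\xi_1^2=a^2$ and $\xi_2^2=b^2$. By adjunction, $\psi=h+a+b$ and $\lambda=4h$. The equivariant cohomology $M$ of $Q\setminus\{p\}$ is free over $\La[h,a,b]$ on $1,\xi_1,\xi_2$. By Lemma \ref{conf} and duality, the parts $p\notin S$ and $p\in S$ of $Z_k$ contribute $\bigwedge^kM$ and $\bigwedge^{k-1}M$, before taking $\nu$-invariants.

\subsection{The differentials}
Let $\widetilde Z=\{(f,s)\in V\times Q: f\text{ is singular at }s\}$. Then $E^1_{k,\bullet}$ is the sign-isotypic homology of the $k$-th fibre power of $\widetilde Z$ over $V$. Let $e_1,e_2,e_3$ be the products of $[\widetilde Z]$ with $1$, $\xi_1+\xi_2$, $\xi_1-\xi_2$, and let $e_4$ be the class of $\{s=p\}$.

Since $V$ is smooth, we can form intersection products of these classes over $V$. By the projection formula they define a map from the Koszul complex on $e_1,\dots,e_4$ to $(E^1,d^1)$. Over non-special sets the intersections are transversal. So the monomials without and with $e_4$ give bases of $\bigwedge^kM$ and $\bigwedge^{k-1}M$, and the map is an isomorphism. This is an equivariant form of the exterior algebra appearing in \cite{Tom14}.

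The class of $\widetilde Z$ in $V\times Q$ is the Euler class of the bundle of first jets,
$$(h+3\xi_1+3\xi_2)(h+\xi_1+3\xi_2)(h+3\xi_1+\xi_2).$$
Put $\sigma=a+b$ and $\epsilon=a-b$. Integration over $Q$ gives the first three of the following formulas. The fourth is the Euler class of the condition $df(p)=0$.
$$de_1=34h,\quad de_2=14h^2+24(\sigma^2+\epsilon^2),\quad de_3=30\sigma\epsilon,\quad de_4=(h+2\sigma)^2-\epsilon^2.$$
The involution $\nu$ changes the signs of $\epsilon$ and $e_3$. Its invariants form the Koszul complex over $\La[h,\sigma,\epsilon^2]$ on $e_1,e_2,\epsilon e_3,e_4$. Use $de_2$ to eliminate $\epsilon^2$. Up to units, we are left with the Koszul complex over $\La[h,\sigma]$ of
$$17h,\qquad q=5\sigma^2+4h\sigma+\tfrac{19}{12}h^2,\qquad 5\sigma(12\sigma^2+7h^2).$$
The last element equals $12\sigma q+16h\sigma(h-3\sigma)$, and
$$h\sigma(h-3\sigma)+21hq\equiv12h^3\pmod{17h}.$$
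So it may be replaced by $h^3$.

In $A=\La[h,\sigma]/(q)$ the element $h$ is not a zero divisor, and $A/(h^2)$ has no $17$-torsion. The Koszul homology of $(17h,h^3)$ over $A$ is therefore $A/(17h,h^3)$ for $k=0$, a free $A/(h)$-module on a class $\theta$ of degree $5$ for $k=1$, and zero otherwise. There is no room for further differentials. Since $4q\equiv5\tau$ modulo $17h$, we obtain column III.

\section{Curves on a quadric cone}

Let $L^i$ be the group $\BM_{18-i}$ of the part of $\X_{\le4}$ lying on cones, so that column II is $L^{\bullet-2}$. Over cones in $\mathcal U$, the only other configurations that can contribute are standard sextuples. Their automorphism groups have order dividing $48$. Hence $L^i\cong H^i(C_{1,1})$ for large $i$.

The smooth locus of the cone is the total space of $\mathcal O_{\PP^1}(2)$, and the curves are $z^3+f_2z^2+f_4z+f_6=0$. Fix $p$. Its stabilizer is connected and solvable of rank $2$. Let $\xi$ be the class of $\mathcal O_{\PP^1}(1)$, let $a=\xi|_p$, and write $\zeta=h+2\xi$ for the class of the line bundle of which $z$ is a section. The equivariant cohomology of a point is $\La[h,a]$. Adjunction gives $\psi=2h+2a$ and $\lambda=7h$.

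\subsection{Columns $k\le4$}
The points of $S$ lie on distinct lines of the cone. Suppose that they are linearly independent, and complete them to four coordinate points by adding general points of the cone. The vertex lies on no coordinate plane. If $p\notin S$, then $p$ lies on no coordinate line, so the Cremona map separates $p$ from the vertex. The curves through $p$ singular along $S$ thus form an affine space of dimension $14-3k$ if $p\notin S$, and $15-3k$ if $p\in S$. Four coplanar points move on a smooth conic with one distinguished point, on the line through $p$. They may be discarded as in Section \ref{smooth}.

If $j$ points of $S$ lie off the line through $p$, they vary in a vector bundle over $B(\C,j)$. So only $j\le1$ contributes. The part of $S$ on the line through $p$ is empty, is $\{p\}$, or is a point of $\C^*$. Hence $L$ is computed by a spectral sequence of free $\La[h,a]$-modules, with the degrees of the generators given by
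\begin{equation}\label{gens}
(1+t)(1+2t^3+t^4).
\end{equation}

\subsection{The differentials}
Let $P$ be the mapping cone of multiplication by $\psi$ on the complex computing $L$. By Proposition \ref{five}, its cohomology is bounded. The cone of $a$ on $P$ is the non-equivariant complex, which has no cohomology above degree $5$ by \eqref{gens}. A non-zero class of top degree $n$ in $P$ is killed by $a$, so it gives non-equivariant cohomology in degree $n+1$. Thus $n\le4$.

It follows that $\psi:L^i\to L^{i+2}$ is surjective for $i=3$ and bijective for $i\ge4$. By Proposition \ref{five}, $L^i=(\Z/5)^2$ for even $i\ge4$, spanned by monomials in $\lambda,\psi$, and $L^i=\Z/5$ for odd $i\ge5$.

The generator of degree $1$ maps to the class of the discriminant. The bundle of first jets has Euler class $3\zeta\cdot2\zeta\cdot(3\zeta-2\xi)$. Push-forward along the fibres of $\mathcal O(2)$ divides a properly supported class by $\zeta$. So the discriminant has class
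$$\int_{\PP^1}6(h+2\xi)(3h+4\xi)=60h.$$
Therefore $L^0=\La$, $L^1=0$ and $L^2=\La\psi\oplus(\Z/5)\lambda$. The class $\lambda$ is non-zero in $\widehat H(C_{1,1})$.

In degree $3$ the spectral sequence has rank $4$ and receives no differentials, so $L^3$ is torsion-free. The three quadratic monomials in $h,a$ are killed rationally, because $L^4$ is finite. So $L^3$ has rank at most one. It maps onto $L^5\ne0$, and hence $L^3=\La$. This gives column II.

\section{Hyperelliptic curves}

Since $2$ is invertible, $\Hy_{4,1}$ has the cohomology of the space of square-free binary forms of degree $10$, modulo scalars and a Borel subgroup of $\mathrm{SL}_2$. With notation as before, $\psi=\frac12h+3a$. We resolve the discriminant by measures on the set of multiple roots. For $k\le4$ we may include the zero form, as in Lemma \ref{nonred}.

The terms with $k\le4$ are vector bundles over $B(\PP^1,k)$. As in Section \ref{smooth} they form a Koszul complex, now on two generators. The jet bundle has Euler class
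$$(h+10\xi)(h+8\xi)=h^2+80a^2+18h\xi,$$
so the homology is $\La[\psi]/(5\psi^2)$. The term $k=5$ consists of squares of quintics. By Lemma \ref{quint} it contributes a free $\F_5[\psi]$-module on a class of degree $9$. No power of $\psi$ vanishes, by Proposition \ref{five}, so there are no further differentials. Shifting the degree by $4$ gives column I and completes the proof of Theorem \ref{ss}.

\begin{proof}[Proof of Proposition \ref{restr}]
Let $\mathcal B=[(\M_{0,6}\times\M_{0,5})/\mathfrak S_5]$ be the stratum of $\overline\M_{4,1}$ of curves with two rational components meeting in five points. Integration over the torus which smooths the nodes defines
$$\Res:H^9(\M_{4,1})\longrightarrow H^4(\mathcal B;\pm).$$
Let $\mathcal B_2\subset\mathcal B$ be the hyperelliptic locus, where the two quintuples are isomorphic. It has codimension $2$. Off $\mathcal B_2$, the canonical model is a union of two twisted cubics on a quadric. This quadric is a cone exactly when projection from one of the nodes maps both cubics to the same conic. Equivalently, the other four nodes have the same cross-ratio on both components. This condition defines a smooth divisor $\mathcal B_1\subset\mathcal B\setminus\mathcal B_2$. Its complement $\mathcal B_0$ is open in the stack $\mathcal N$ of type 5.

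Near $\mathcal B_0$ the discriminant has five normal crossing branches, and the projection to the term $k=5$ is the residue, up to sign. By Lemma \ref{quint} we may therefore scale the given class $\alpha$ so that $\Res\alpha=\rho$ on $\mathcal B_0$.

We claim that this equality holds on $\mathcal B$. By the Gysin sequences it is enough that $H^0(\mathcal B_2;\pm)$ and $H^2(\mathcal B_1;\pm)$ vanish. The first vanishes because the sign system is non-trivial. For the second, identify the two components by means of the four nodes. Away from a smooth divisor, which has no twisted $H^0$, the point $p$ and the two preimages of the fifth node are distinct. That open set is $B(\C\setminus\{0,1\},4)$. By Lemma \ref{conf} and duality it has no twisted cohomology below degree $3$. This proves the claim.

The closure of $\Hy_{4,1}$ meets $\mathcal B$ transversally along $\mathcal B_2$, since the nodes of $y^2=g(x)^2$ can be smoothed independently among hyperelliptic curves. So the residue of $\alpha|_{\Hy_{4,1}}$ is $\rho|_{\mathcal B_2}$. This is non-zero at the curve $y^2=(x^5-1)^2$ with $x(p)=0$.
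\end{proof}

\end{document}
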